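# Simulation preorders and relational fixpoints in $n^3/2^{\Omega(\sqrt{\log n})}$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the least or greatest solution of any fixed system of monotone equations between binary relations on $n$ points in time $n^3/2^{\Omega(\sqrt{\log n})}$. This saves more than every power of $\log n$ over cubic time. The result applies to the simulation preorder, which represents the most abstract domain that strongly preserves ACTL. It also applies to CFL reachability, pushdown reachability and points-to analysis, the "cubic bottleneck" of program analysis, where only polylogarithmic savings were known. The main tool is a data structure that maintains a witness for every pairwise intersection in a family of shrinking sets.

## 1. Introduction

Ranzato and Tapparo [RT04] showed that the most abstract domain that strongly preserves a temporal language is a greatest fixpoint, called a forward complete shell. Their examples are bisimulation, stuttering equivalence and simulation. On a structure with $n$ states and $m$ transitions, the first two can be computed in $O(m\log n)$ time [PT87, GJKW17]. Simulation has remained essentially cubic in the worst case, as have several central fixpoint problems of program analysis.

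### Previous results

**Simulation.** The simulation preorder can be computed in $O(mn)$ time [HHK95, BP95]. If there are $P$ simulation equivalence classes, $O(Pm)$ time suffices [RT10, Céc17]. Both bounds are cubic on dense structures. Cairo and Rizzi [CR16] asked for a subcubic algorithm and gave one for acyclic structures.

**CFL and pushdown reachability.** These problems form the cubic bottleneck of Heintze and McAllester [HM97]. The bound $O(n^3/\log n)$ is due to Rytter [Ryt85] and Chaudhuri [Cha08]. It was recently improved to $O(n^3(\log\log n)^2/\log^2 n)$ [Maj26]. Balasubramanian and Majumdar [BM26] describe the state of the art in November 2026.

**Online matrix–vector multiplication (OMv).** Larsen and Williams [LW17] multiply a fixed Boolean matrix by $n$ vectors, arriving online, in randomized time $n^3/2^{\Omega(\sqrt{\log n})}$. This does not directly speed up the problems above. A fixpoint computation may make $\Theta(n^2)$ single-bit changes, each depending on the previous one, and both factors of a product may change.

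### New results

All algorithms below are deterministic and run on a word RAM with $O(\log n)$-bit words. Logarithms are to base 2.

**Theorem 1 (shrinking sets).** Consider an online sequence of operations of two kinds: create a subset of $[n]$ (at most $n$ times), and delete an element from an existing set. One can maintain a table that gives, for every two sets, an element of their intersection, or $\bot$ if it is empty. All changes to the table are reported after each operation. The total time is $n^3/2^{\Omega(\sqrt{\log n})}$.

**Theorem 2 (monotone products).** Let $A,B$ be $n\times n$ Boolean matrices whose entries change online, either all from 0 to 1 or all from 1 to 0. Their Boolean product can be maintained, with its changes reported after every update, in total time $n^3/2^{\Omega(\sqrt{\log n})}$.

For relations on $[n]$, write $X;Y$ for composition and $X^T$ for converse. The dual of composition is
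$$X\dagger Y=\{(i,j):\forall k.\ (i,k)\in X\ \text{or}\ (k,j)\in Y\}.$$
A *relational system of size $s$* consists of equations $X_i=e_i$ for $1\le i\le s$. Each $e_i$ is a given relation or has one of the forms
$$X_j^T,\qquad X_j\cup X_k,\qquad X_j\cap X_k,\qquad X_j;X_k,\qquad X_j\dagger X_k.$$
Nested expressions are handled by introducing more variables.

**Theorem 3 (fixpoints).** The least and greatest solutions of a relational system of size $s$ can be computed in time $s\,n^3/2^{\Omega(\sqrt{\log n})}$.

**Corollary 4.** Each of the following takes time $n^3/2^{\Omega(\sqrt{\log n})}$:

- (a) computing the simulation preorder of an $n$-state Kripke structure;
- (b) all-pairs CFL reachability on $n$ vertices for a fixed grammar, pushdown reachability with $n$ control states and a fixed stack alphabet, and recognition of length-$n$ words by a fixed two-way nondeterministic pushdown automaton;
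- (c) Andersen's points-to analysis with $n$ variables;
- (d) maintaining the transitive closure of an $n$-vertex digraph through any sequence of edge insertions, or any sequence of edge deletions.

We also obtain a bound in terms of the size of the abstraction.

**Theorem 5.** The simulation equivalence classes and their order can be computed in time
$$O\Big(\big(m+nP^2/2^{\Omega(\sqrt{\log P})}\big)\log^2 n\Big),$$
where the number $P$ of classes need not be known in advance.

To my knowledge, Corollary 4 gives the first superpolylogarithmic saving over cubic time for each of these problems. In (b), the previous bounds were nearly cubic even on sparse inputs. In (a) and (d), the known $O(mn)$ algorithms remain faster on sparse inputs.

The bounds are not of the form $O(n^{3-\varepsilon})$. Section 7 shows that such a bound would refute the NFA Acceptance hypothesis. The algorithms use fast rectangular matrix multiplication and are not intended to be practical.

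### The idea

While two sets have a large intersection, a small sample of the universe supplies witnesses. Shortly before the intersection can become empty, we list it completely. The sets only shrink, so this is needed only once per pair, and the list is short.

We do not have to know exactly when an intersection becomes small. The listing requests can therefore be processed in batches in which one set is common to all pairs. A batch is a sparse rectangle in the incidence matrix of the family. Following Larsen and Williams, we store sparse rectangles and use them to answer later requests. Deletions never invalidate the stored information.

## 2. Two tools

We use the following theorem of Coppersmith [Cop82]; see [Wil18] for an exposition.

> An $N\times r$ and an $r\times N$ integer matrix, with $r\le N^{0.1}$ and $O(\log N)$-bit entries, can be multiplied deterministically in time $N^2(\log N)^{O(1)}$.

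In Sections 2 and 3 we assume, by padding, that $n$ is a sufficiently large power of two. We put
$$h=2^{\lfloor\sqrt{\log n}/60\rfloor}\ge2 .$$
The notation $\tilde O$ hides powers of $\log n$.

The first lemma is a version of the deterministic orthogonal-vector counting of Chan and Williams [CW16], which builds on [AWY15]. We prove the form we need.

**Lemma 6.** Let $Z=h^6$. We are given $k\le n$ vectors $u\in\{0,1\}^Z$, and at most $n/h$ groups, each of at most $h$ vectors $v\in\{0,1\}^Z$. In time $\tilde O(kn/h+n^{3/2})$ we can compute, for every $u$ and every group, the number of $v$ in the group whose support is disjoint from that of $u$.

*Proof.* Let $Q=2h^7$, and let $\chi:\mathbb F_Q\to\{\pm1\}$ be a nontrivial additive character. For $z\in\{0,1\}^Z$ put
$$f_z(a)=\sum_{j=0}^{Z-1}z_ja^j,\qquad \Phi(z)=\sum_{a,b\in\mathbb F_Q}\chi(bf_z(a))=Q\cdot|\{a:f_z(a)=0\}|.$$
Then $\Phi(0)=Q^2$, and $0\le\Phi(z)<QZ$ for $z\ne0$.

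For a vector $u$ and a group, let $\sigma=\sum_v\Phi(u\wedge v)$, where $v$ ranges over the group. Since $hQZ<Q^2$, the required count is $\lfloor\sigma/Q^2\rfloor$. Also $0\le\sigma\le hQ^2<2^\ell$ for $\ell=15\log h+3$. It therefore suffices to compute $\sigma$ modulo $2^\ell$.

Write $\chi(ba^j)=1-2e_{abj}$ with $e_{abj}\in\{0,1\}$. Then
$$\chi(bf_z(a))=\prod_j(1-2e_{abj}z_j).$$
In the expansion, every term of degree at least $\ell$ is divisible by $2^\ell$. Hence
$$\sigma\equiv\sum_{|J|<\ell}\Big(c_J\prod_{j\in J}u_j\Big)\Big(\sum_v\prod_{j\in J}v_j\Big)\pmod{2^\ell},\qquad c_J=(-2)^{|J|}\sum_{a,b}\prod_{j\in J}e_{abj}.$$
The number of sets $J$ is
$$r\le(Z+1)^\ell\le2^{126\log^2h}\le n^{0.035}.$$
So all the values $\sigma$ are obtained from one product of a $k\times r$ matrix and an $r\times(n/h)$ matrix. These matrices have $O(\log n)$-bit entries and can be built in $O(n^{3/2})$ time.

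Cut the output into tiles of side $N=\lceil\sqrt n\rceil$. Since $r\le N^{0.1}$, Coppersmith's theorem applies to each tile. The total time is $\tilde O((k+N)(n/h+N))$, which is within the claimed bound. ∎

The second lemma replaces random sampling. Its proof is a discrepancy calculation in the style of Babai, Nisan and Szegedy [BNS92].

**Lemma 7.** Let $q$ be a power of two, and let $H$ be an additive subgroup of $\mathbb F_q$ of index $p$. For nonzero $a,b$, put $\Gamma_{ab}=\{x:abx\in H\}$. For every family $(X_a)_{a\ne0}$ of subsets of $\mathbb F_q$,
$$\sum_{a,b\ne0}\big(p\,|X_a\cap X_b\cap\Gamma_{ab}|-|X_a\cap X_b|\big)^2\le2p^2q^{7/2}.$$

*Proof.* The function $p\cdot1_H$ is the sum of the $p$ additive characters that are trivial on $H$. The difference being squared is therefore the sum, over $p-1$ nontrivial characters $\chi$, of
$$D_\chi(a,b)=\sum_{x\in X_a\cap X_b}\chi(abx).$$
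With $I_{xy}=\{a:x,y\in X_a\}$, we have
$$\sum_{a,b\neq0}D_\chi(a,b)^2=\sum_{x,y}\ \sum_{a,b\in I_{xy}}\chi(ab(x+y)).$$
The terms with $x=y$ contribute at most $q^3$. For $x\ne y$, the $q\times q$ matrix $(\chi(ab(x+y)))_{a,b}$ has orthogonal rows of length $\sqrt q$. The inner sum is then at most $\sqrt q\,|I_{xy}|\le q^{3/2}$. Thus $\|D_\chi\|_2^2\le2q^{7/2}$, and the triangle inequality finishes the proof. ∎

## 3. Shrinking sets: proof of Theorem 1

Put
$$t=n/h^3,\qquad q=4nh^3,\qquad p=4h^7.$$
Identify $[n]$ with a subset of $\mathbb F_q$, and fix an additive subgroup $H$ of index $p$. Logarithm tables for the field can be built in $n^{2+o(1)}$ time. With them, any $\Gamma_{ab}=(ab)^{-1}H$ can be enumerated in time $O(q/p)=O(n/h^4)$. Sets are stored as bit arrays.

### 3.1 The data

**Phases.** The first phase of a set starts when the set is created. A new phase starts as soon as the $t$-th deletion of the current phase has been processed. Altogether there are at most $n(h^3+1)\le2nh^3$ phases. Each receives its own nonzero *label* in $\mathbb F_q$.

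**Lists.** Every pair $\{S,T\}$ is either *open* or *closed*. It starts open, and closing is permanent. The pair has a list whose first element is its witness; an empty list means $\bot$. Between operations we maintain the following properties.

- The first element of a nonempty list belongs to $S\cap T$.
- The list of an open pair is nonempty.
- The list of a closed pair contains all of $S\cap T$.

These properties imply that the table is correct. For each set $S$ and element $x$, we also keep a doubly linked bucket of the pairs that contain $S$ and have witness $x$.

**Records.** We store a growing sequence of records $(U_j,V_j)$. Here $U_j$ is a collection of set identifiers and $V_j\subseteq[n]$. Records never change. Define
$$K_S=\bigcup_{j:\,S\in U_j}V_j.$$
For each set $S$ we keep a list $E_S$, initially empty, such that
$$S\cap K_S\subseteq E_S.\tag{1}$$

### 3.2 The operations

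**Starting a phase of $T$ with label $b$.** Start with $U=\varnothing$.

1. For every open pair $\{S,T\}$, let $a$ be the current label of $S$, and compute $L=S\cap T\cap\Gamma_{ab}$. If $p|L|>8t$, make $L$ the list of the pair. Otherwise add $S$ to $U$.

2. Divide $T$ into at most $n/h$ groups of size at most $h$. For every $S\in U$ and every group, count the elements of the group outside $K_S$. To do so, apply Lemma 6 to the vectors $u_S=([S\in U_j])_j$ and $v_x=([x\in V_j])_j$, padded with zeros.

3. For every $S\in U$ with $|T\setminus K_S|\le n/h^2$, compute $S\cap T$ by testing the elements of $E_S$ and of the groups with nonzero count. By (1), this finds all of $S\cap T$.

4. For every other $S\in U$, compute $S\cap T$ by a *full scan* of $[n]$. Let $U'$ consist of those scanned sets for which $|S\cap T|\le11t$. If $|U'|\ge n/h^4$, store the record consisting of $U'$ and a copy of $T$, and append $S\cap T$ to $E_S$ for every $S\in U'$.

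5. For every $S\in U$, close $\{S,T\}$ and give it the list $S\cap T$.

**Deleting $x$ from $S$.** Visit every pair $\{S,T\}$ whose witness is $x$. Remove elements from the front of its list until the first element lies in $S\cap T$ or the list is empty. If the list becomes empty and the pair is open, compute $S\cap T$ by a full scan and close the pair with that list.

Both operations preserve (1) and the three list properties. The next claim shows that the vectors in step 2 are short enough for Lemma 6.

**Claim 8.** Each set belongs to at most $h^2$ records. There are at most $h^6$ records, and $|E_S|\le11n/h$.

*Proof.* Whenever $S$ is put in a record, $K_S$ gains more than $n/h^2$ elements. This can happen at most $h^2$ times, and each time $E_S$ gains at most $11t$ elements. It follows that $\sum_j|U_j|\le nh^2$. Every $|U_j|$ is at least $n/h^4$, so there are at most $h^6$ records. ∎

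### 3.3 The samples are almost always accurate

Fix an execution. Let $X_a^+$ be the value of the set with label $a$ at the start of that phase. Let $X_a^-$ be its value at the end of the phase, or at the end of the execution if the phase is unfinished. For unused labels, take both to be empty.

Call $(a,b)$ *good* if, for both signs,
$$\big|\,p|X_a^\pm\cap X_b^\pm\cap\Gamma_{ab}|-|X_a^\pm\cap X_b^\pm|\,\big|\le t,$$
and *bad* otherwise. Lemma 7 holds for every family, so it applies even when the operations depend on earlier answers. The number of bad pairs is at most
$$4p^2q^{7/2}/t^2=n^{3/2+o(1)}.\tag{2}$$

Suppose that the current labels $a,b$ of $S,T$ form a good pair. Then
$$X_a^-\cap X_b^-\subseteq S\cap T\subseteq X_a^+\cap X_b^+,$$
and the outer two sets differ by at most $2t$ elements. Consequently
$$\big|\,p|S\cap T\cap\Gamma_{ab}|-|S\cap T|\,\big|\le3t.\tag{3}$$

Call a full scan *exceptional* if it occurs during a deletion, or if it occurs in step 4 for a set $S\notin U'$.

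**Claim 9.** There are at most $n^{3/2+o(1)}$ exceptional scans.

*Proof.* We show that no exceptional scan occurs while the current labels form a good pair.

If $S$ is added to $U$, then (3) gives $|S\cap T|\le11t$. A scan of $S$ in step 4 is therefore not exceptional.

Now consider an open pair. Its list was computed in step 1 with the current labels, because every phase change of either set replaces the list. At that time $p|L|>8t$, so $|S\cap T|>5t$ by (3). Until one of the labels changes, there are at most $2t$ deletions from the two sets, so $|S\cap T|>3t$. By (3) again, $S\cap T\cap\Gamma_{ab}$ stays nonempty. Its elements are still on the list, so the list does not run out.

Thus each exceptional scan has a bad pair of labels. It also closes the pair of sets concerned, so no pair of labels is charged twice. Now apply (2). ∎

### 3.4 Running time

Each pair is closed at most once. Hence the sum of $|U|$ over all phases is at most $n^2$.

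- Step 1 costs $O(nh^3\cdot n\cdot n/h^4)=O(n^3/h)$ in total.
- Step 2 costs $\tilde O(n^3/h+nh^3\cdot n^{3/2})$ in total, by Lemma 6.
- Step 3 costs $O(n/h)$ per pair. Indeed, $|E_S|=O(n/h)$, and at most $n/h^2$ groups have a nonzero count. The total is $O(n^3/h)$.
- A full scan costs $O(n)$. At most $nh^2$ scans concern a set in a stored $U'$. At most $2nh^3\cdot n/h^4=2n^2/h$ concern a set in a $U'$ that is too small to store. All other scans are exceptional. The total is $O(n^3/h)+n^{5/2+o(1)}$.

Removing a list element, updating the buckets and reporting a changed witness each take constant time. We charge this work to the construction of the lists. Creating the sets and updating their bit arrays takes $O(n^2)$ time.

The total is $\tilde O(n^3/h)+n^{5/2+o(1)}=n^3/2^{\Omega(\sqrt{\log n})}$. ∎

## 4. Products and fixpoints

**Proof of Theorem 2.** For deletions, apply Theorem 1 with parameter $2n$ to the rows of $A$ and the columns of $B$.

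For insertions, we may start from zero matrices and insert the initial ones individually. Choose $c>0$ so that Theorem 1 with parameter $N$ costs $O(N^3/2^{c\sqrt{\log N}})$. Put $d=\lceil2^{(c/4)\sqrt{\log n}}\rceil$.

Let $C$ be the maintained product. The zeros in its rows and columns form shrinking sets
$$R_i=\{j:C_{ij}=0\},\qquad R'_j=\{i:C_{ij}=0\}.$$
We keep these sets in the structure of Theorem 1.

For each row $k$ of $B$, collect the positions of its ones in a buffer as they are inserted. When the buffer has $\lceil n/d\rceil$ elements, create it as a set in the structure and empty the buffer. We call this set a *chunk*; it never changes. Do the same for each column of $A$. There are at most $2n+2nd$ sets in all.

When $A_{ik}$ becomes 1, we must set $C_{ij}=1$ for every $j$ with $B_{kj}=1$. We test the buffer of row $k$ directly. For each chunk of that row, we repeatedly read a witness $j$ of its intersection with $R_i$ and set $C_{ij}=1$, until the table shows $\bot$. Whenever $C_{ij}$ becomes 1, we delete $j$ from $R_i$ and $i$ from $R'_j$. Insertions into $B$ are symmetric.

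Outside the structure, the cost is $O(n/d+d)$ per insertion and $O(1)$ per new entry of $C$. The total time is
$$O\big(n^3/d+n^2d+(nd)^3/2^{c\sqrt{\log n}}\big)=O(n^3/d).\qquad∎$$

**Proof of Theorem 3.** For the least solution, start with every $X_i$ empty. Maintain the value of each right-hand side $e_i$ at the current assignment:

- union, intersection and converse take constant time per update;
- composition uses the insertion case of Theorem 2;
- the identity $X\dagger Y=\overline{\overline X;\overline Y}$ reduces dual composition to the deletion case.

Keep a worklist of the entries that belong to some $e_i$ but not to $X_i$. While it is nonempty, insert one such entry into $X_i$ and update the right-hand sides in which $X_i$ occurs.

By monotonicity, the assignment always lies below the least solution. At termination $e_i\subseteq X_i$ for all $i$, so by the Knaster–Tarski theorem it also lies above the least solution. Each equation receives at most $2n^2$ updates and uses at most one instance of Theorem 2. This gives the time bound.

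For the greatest solution, complement all variables and constants. This exchanges $\cup$ with $\cap$, composition with $\dagger$, and greatest solutions with least ones. ∎

## 5. Applications: proof of Corollary 4

**(a)** We assume that the states are given partitioned by their labels. Let $E$ be the transition relation, and let $R_0$ relate states with equal labels. A relation $R\subseteq R_0$ is a *simulation* if, whenever $u\,R\,v$ and $u\to u'$, there is a transition $v\to v'$ with $u'\,R\,v'$. The largest simulation, written $\preceq$, is the greatest solution of
$$R=R_0\cap\big(\overline E\dagger(R;E^T)\big).$$

On a finite structure, the most abstract domain that strongly preserves ACTL consists of the $\preceq$-downward closed sets; see [RT04, §7.3]. The computed relation therefore represents that domain.

**(b)** Put the grammar in a form whose right-hand sides have length at most two. For each nonterminal $A$, let $X_A$ be the set of vertex pairs joined by a path whose label is derivable from $A$. These relations are the least solution of a system in which a rule $A\to BC$ contributes $X_B;X_C$ to the union defining $X_A$. Terminals stand for edge relations, and the empty word stands for the identity.

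Pushdown reachability with a fixed stack alphabet is CFL reachability for the fixed grammar of valid push/pop sequences. A fixed two-way pushdown automaton on an input of length $n$ is a pushdown system with $O(n)$ control states.

**(c)** Let $\mathit{Addr}$, $\mathit{Copy}$, $\mathit{Load}$ and $\mathit{Store}$ contain $(a,b)$ for the statements `a=&b`, `a=b`, `a=*b` and `*a=b`, respectively. The points-to relation is the least solution of
$$X=\mathit{Addr}\cup(\mathit{Copy};X)\cup(\mathit{Load};X;X)\cup(X^T;\mathit{Store};X).$$

**(d)** Add loops at all vertices, and maintain $\lceil\log n\rceil$ successive squares of the adjacency matrix using Theorem 2. All these matrices change in the same direction. The extra logarithmic factor is absorbed in the bound. ∎

## 6. The output-sensitive bound: proof of Theorem 5

Choose $0<c\le1$ so that, with $G(k)=2^{c\sqrt{\log k}}$, both Theorem 1 and Corollary 4(a) cost $O(k^3/G(k))$ on instances of size $k$.

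We try $k=2,4,8,\dots$ as an upper bound on $P$, and write $G=G(k)$. If $n\le kG^{1/4}$, we finish with Corollary 4(a). Since $x^2/G(x)$ is increasing for $x\ge2$, this costs $O(nk^2/G^{1/2})$.

Otherwise we run the procedure below, aborting if it needs more than $k$ blocks. We will show that it succeeds when $k\ge P$, and that it always takes time
$$O\big((m+nk^2/G^{1/4})\log n\big).\tag{4}$$
There are $O(\log n)$ trials, each with $k\le2P$, so the theorem follows.

### 6.1 The refinement procedure

We use a partition–relation scheme in the style of [RT10]. Each block $C$ of the current partition has a set $W_C$ that is a union of blocks. Let $Q_C$ be the set of states with a successor in $W_C$. We also keep a set $Y_C$, which records an earlier value of $Q_C$.

Initially the blocks are the label classes, $W_C=C$, and $Y_C$ contains all states. There are two kinds of step.

- **Split.** If some $Q_C$ meets a block $D$ without containing it, replace $D$ by $D\cap Q_C$ and $D\setminus Q_C$. Both parts inherit $W_D$ and $Y_D$.
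- **Prune.** If no split is possible and $Q_C\ne Y_C$ for some $C$, set $Y_C:=Q_C$. Then replace $W_D$ by $W_D\cap Y_C$ for every block $D\subseteq Y_C$.

The following invariants hold.

1. Every block is a union of simulation equivalence classes.
2. $C\subseteq W_C$, and $W_C$ is $\preceq$-upward closed.
3. $Y_C$ is a union of blocks and contains $Q_C$. If a block $D$ lies in $Y_C$, then $W_D\subseteq Y_C$.

To see this, note that the predecessor set of an upward closed set is upward closed, by the definition of simulation. So invariant 2 makes every $Q_C$ upward closed. A split therefore preserves invariant 1, and a prune preserves invariant 2. Invariant 3 follows from the definitions of the steps, since $W_C$ and $Q_C$ only shrink.

By invariant 1 there are never more than $P$ blocks. When no step applies, define $u\,R\,v$ to mean $v\in W_D$, where $D$ is the block of $u$. This relation respects labels, and it contains $\preceq$ by invariant 2.

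Suppose that $u\,R\,v$, that $u\in D$, and that $u\to u'\in C$. Then $u\in Q_C=Y_C$, so $D\subseteq Y_C$. Invariant 3 gives $v\in W_D\subseteq Q_C$, so $v$ has a successor in $W_C$. Hence $R$ is a simulation, and $R$ equals $\preceq$. States in one block are mutually related, so the blocks are exactly the equivalence classes.

### 6.2 Bookkeeping

Name the blocks $1,2,\dots$. In a split, the larger part keeps the name and the smaller part receives the next unused name, as in Hopcroft's method (see [PT87]). Each state is then renamed at most $\log n$ times.

Maintain the counters $|Q_C\cap D|$ and worklists of applicable steps. This takes $O(1)$ time when a state leaves some $Q_C$. A split whose smaller part has $r$ states takes $O(n+kr)$ time. The total, including initialization, is $O(m+nk\log n)$.

By invariant 3, a prune with $C$ only has to remove the blocks that lie in $Y_C\setminus Q_C$ before the step. Each such block costs $O(k)$. A pair of names is handled in this way at most once, so there are at most $k^2$ prunes, of total cost $O(k^3)$.

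It remains to maintain the sets $Q_C$. Let $S_x$ be the set of names of blocks that contain a successor of $x$. Let $T_C$ be the set of names of blocks in $W_C$. Then
$$x\in Q_C\iff S_x\cap T_C\ne\varnothing.$$
By counting the transitions from each state into each block, we maintain all $S_x$ in $O(m\log n+nk)$ time. A name can enter an existing $S_x$ or $T_C$ only in the step that creates the name. Afterwards it can only leave.

### 6.3 Maintaining the predecessor sets

Put $d=\lceil G^{1/2}\rceil$. Divide the names into at most $d$ consecutive *pages* of length $O(k/d)$. A page is *sealed* once all its names exist. The first unsealed page is the *current* page.

Divide the states into $O(n/k)$ groups of size at most $k$. For each sealed page and each group, run Theorem 1 with parameter $2k$. Its sets are the restrictions to that page of the group's sets $S_x$ and of all sets $T_C$. A new $T_C$ is created there when it appears. All these restricted sets only shrink, and the total cost is
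$$O\big(d\cdot(n/k)\cdot k^3/G\big)=O(nk^2/G^{1/2}).$$
From the reported changes we maintain, for each pair $(x,C)$, the number of sealed pages that meet $S_x\cap T_C$.

When this number is zero and $x$ has not yet left $Q_C$, we keep a cursor on the smallest element of $S_x\cap T_C$ in the current page. If there is no such element, $x$ leaves $Q_C$ permanently. Cursors are updated at the end of each step, using buckets as in Section 3, and are discarded when their page is sealed. A cursor only moves forward, so it costs $O(k/d)$ per page visited.

We claim that the cursor of $(x,C)$ visits at most $\log n+2$ pages. Consider the last time it rests on a name, and choose a successor $y$ of $x$ that lies in $W_C$ at that time. Since $W_C$ only shrinks, $y$ also lay in $W_C$ whenever the cursor rested on a name earlier. At each such time, the name of $y$'s block belonged to $S_x\cap T_C$, and so lay on the cursor's page. The state $y$ has at most $\log n+1$ different names, which bounds the number of pages on which the cursor rests. At most one more page is searched unsuccessfully. This proves the claim.

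All cursors together therefore cost $O(nk\cdot(k/d)\log n)$. The whole procedure takes time
$$O\big(m\log n+nk\log n+k^3+nk^2G^{-1/2}\log n\big).$$
Since $n>kG^{1/4}$ and $G\le k$, this is bounded by (4). ∎

## 7. What a further improvement would imply

Take an NFA with $n$ states over $\{0,1\}$ and a word $w_1\cdots w_n$. Build a Kripke structure with the following states and transitions.

- For each NFA state $r$ and letter $a$, there is a state $(r,a)$ labelled $a$. There is a transition $(r,a)\to(r',a')$ whenever the NFA can go from $r$ to $r'$ on $a'$.
- There is a sink with a new label and a loop. Every $(r,a)$ with $r$ accepting has a transition to it.
- There is a path $z_0\to z_1\to\dots\to z_n\to\text{sink}$. The state $z_0$ is labelled 0, and $z_i$ is labelled $w_i$ for $i\ge1$.

This structure has $O(n)$ states. If $r_0$ is the initial state of the NFA, then $z_0\preceq(r_0,0)$ exactly when the word is accepted.

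An $O(n^{3-\varepsilon})$ algorithm for simulation would therefore refute the NFA Acceptance hypothesis of [BGKL24]. Even a bound of $n^3/2^{\omega(\sqrt{\log n})}$ would improve the best bound I know for this case of NFA acceptance, which comes from [LW17]. Theorem 3 thus brings every fixed relational system down to the best known running time for simulating an NFA on one word.

## References

- [AWY15] A. Abboud, R. Williams, H. Yu. More applications of the polynomial method to algorithm design. SODA 2015.
- [BGKL24] K. Bringmann, A. Grønlund, M. Künnemann, K. G. Larsen. The NFA acceptance hypothesis: non-combinatorial and dynamic lower bounds. ITCS 2024.
- [BM26] A. R. Balasubramanian, R. Majumdar. Pushdown reachability requires $N^2$ time on multitape Turing machines. arXiv:2611.27814.
- [BNS92] L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. JCSS, 1992.
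- [BP95] B. Bloom, R. Paige. Transformational design and implementation of a new efficient solution to the ready simulation problem. Sci. Comput. Program., 1995.
- [Céc17] G. Cécé. Foundation for a series of efficient simulation algorithms. LICS 2017.
- [Cha08] S. Chaudhuri. Subcubic algorithms for recursive state machines. POPL 2008.
- [Cop82] D. Coppersmith. Rapid multiplication of rectangular matrices. SIAM J. Comput., 1982.
- [CR16] M. Cairo, R. Rizzi. The complexity of simulation and matrix multiplication. arXiv:1605.02156.
- [CW16] T. M. Chan, R. Williams. Deterministic APSP, orthogonal vectors, and more: quickly derandomizing Razborov–Smolensky. SODA 2016.
- [GJKW17] J. F. Groote, D. N. Jansen, J. J. A. Keiren, A. Wijs. An $O(m\log n)$ algorithm for computing stuttering equivalence and branching bisimulation. ACM TOCL, 2017.
- [HHK95] M. R. Henzinger, T. A. Henzinger, P. W. Kopke. Computing simulations on finite and infinite graphs. FOCS 1995.
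- [HM97] N. Heintze, D. McAllester. On the cubic bottleneck in subtyping and flow analysis. LICS 1997.
- [LW17] K. G. Larsen, R. Williams. Faster online matrix-vector multiplication. SODA 2017.
- [Maj26] R. Majumdar. Beating Rytter's bound: all-pairs CFL reachability in $O(n^3(\log\log n)^2/(\log n)^2)$ time. 2026, as cited in [BM26].
- [PT87] R. Paige, R. E. Tarjan. Three partition refinement algorithms. SIAM J. Comput., 1987.
- [RT04] F. Ranzato, F. Tapparo. Generalized strong preservation by abstract interpretation. arXiv, 2004.
- [RT10] F. Ranzato, F. Tapparo. An efficient simulation algorithm based on abstract interpretation. Inf. Comput., 2010.
- [Ryt85] W. Rytter. Fast recognition of pushdown automaton and context-free languages. Inf. Control, 1985.
- [Wil18] R. Williams. Faster all-pairs shortest paths via circuit complexity. SIAM J. Comput., 2018.
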